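\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short proof of the injective tests of low complexity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\boraone}{{\bf\Sigma}^{0}_{1}}
\newcommand{\boratwo}{{\bf\Sigma}^{0}_{2}}
\newcommand{\boraxi}{{\bf\Sigma}^{0}_{\xi}}
\newcommand{\bortwo}{{\bf\Delta}^{0}_{2}}
\newcommand{\bormtwo}{{\bf\Pi}^{0}_{2}}
\newcommand{\Ga}{{\bf\Gamma}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\bigskip\noindent\underline{\textbf{#1}}\par\nopagebreak\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\bigskip}
\newcommand{\pt}{\par\medskip\noindent$\bullet$ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
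\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2010 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05}
\footnotetext{\textit{Keywords and phrases.} acyclic, Borel, dichotomy, difference, ideal, injective, potential complexity}}

\noindent\textbf{Abstract.} We give a short classical proof of the injective dichotomy of Lecomte and Zamora for analytic relations with acyclic union. A single construction handles the differences of open sets, the differences of $F_\sigma$ sets and the class $\bortwo$. It also covers the transfinite differences of $F_\sigma$ sets, which those authors left open.

\section{Introduction}

Our notation for descriptive set theory follows [K]. This note is about separating two analytic subsets of a product by a set that becomes simple once the topologies of the factors are refined. The relevant notion comes from [Lo].

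\begin{defi} (Louveau) Let $X,Y$ be Polish spaces and $\Ga$ be a class of Borel sets. A subset of $X\times Y$ is $\pot(\Ga)$ if it belongs to $\Ga$ for the product of two Polish topologies refining those of $X$ and $Y$.
\end{defi}

\begin{defi} Let $O=(O_\rho)_{\rho<\eta}$ be an increasing sequence of sets. Then $D(O)$ consists of the points $z$ of its union for which the least $\rho$ with $z\in O_\rho$ has the parity opposite to that of $\eta$. The sets $D(O)$ with every $O_\rho$ in $\boraxi$ form the class $D_\eta(\boraxi)$, and their complements form the class $\check D_\eta(\boraxi)$.
\end{defi}

For each Wadge class $\Ga$ of Borel sets, Lecomte [L3] found a pair of relations on $2^\omega$ that a product of two continuous maps sends into any pair of disjoint analytic sets not separable by a $\pot(\Ga)$ set. For the first classes, the maps cannot always be injective. Kechris, Solecki and Todor\v cevi\'c [K-S-T] had obtained injectivity in their $\mathbb G_0$ dichotomy by assuming acyclicity, and Lecomte and Zamora [L-Z] showed that the same assumption works here.

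As in [L-Z], a relation $R$ on $X$ is \textbf{s-acyclic} if the graph on $X$ that joins $x\neq y$ when $(x,y)\in R\cup R^{-1}$ has no cycle. We write
$$(X,Y,A,B)\sqsubseteq(X',Y',A',B')$$
if there are continuous injections $f:X\to X'$ and $g:Y\to Y'$ with $(f\times g)[A]\subseteq A'$ and $(f\times g)[B]\subseteq B'$. We prove the following.

\begin{thm}\label{main} Let $\Ga$ be $\bortwo$, $D_\eta(\boraxi)$ or $\check D_\eta(\boraxi)$, where $\xi\in\{1,2\}$ and $1\leq\eta<\omega_1$. There are concrete disjoint Borel relations $\bS_0,\bS_1$ on $2^\omega$ with the following property. Whenever $A_0,A_1$ are disjoint analytic relations on a Polish space $X$ and $A_0\cup A_1$ is s-acyclic, exactly one of the following holds:\smallskip

(a) some $\pot(\Ga)$ set separates $A_0$ from $A_1$,\smallskip

(b) $(2^\omega,2^\omega,\bS_0,\bS_1)\sqsubseteq(X,X,A_0,A_1)$.
\end{thm}

With the restriction that $\eta$ be finite when $\xi=2$, this is Theorem 1.10 in [L-Z]. The case $\xi=2$, $\eta\geq\omega$ answers the first half of the question closing that paper.

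To our knowledge, the proof in [L-Z] is the only earlier one. It consists of three separate constructions in the Gandy--Harrington topology (Theorems 3.3, 7.2 and 8.3 there). Each case relies on the non-injective dichotomy of the memoir [L3], and two of them also rely on its effective coding of Wadge classes. Our proof uses neither [L3] nor effective theory. Its main tools are Baire's theorem and Lusin's separation theorem, and it has three ideas.

\pt The failure of (a) says directly that a certain $\sigma$-ideal is proper. No kernel has to be computed, and the analytic sets need not be replaced with simpler ones.

\pt Each edge of a finite approximation carries a finite stack of $\sigma$-ideals. A new edge is obtained from an old one by adding or removing one ideal. Removal is allowed only when $\xi=2$, and this is what distinguishes the two ranks.

\pt Each such move passes from $A_0$ to $A_1$ or back. So the new edge differs from the old one, and acyclicity turns this into injectivity.\bigskip

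Several ingredients are borrowed. Trees whose levels arise by joining two copies of the previous level come from [K-S-T], [L2] and [L-Z]. Descending sequences of ordinals of alternating parity are used for differences of open sets in [L1] and [L-Z]. The final injectivity argument is essentially that of [L-Z], and Lemma \ref{forest}.(a) is their Lemma 3.8, which we reprove. The rule defining our examples is a form of the parity condition of automata theory. Classical proofs of dichotomies of this kind originate with Miller [Mi]. The method of doubling and shrinking a ``large'' set of homomorphisms of a finite graph is Bernshteyn's, from his proof of the $\mathbb G_0$ dichotomy; see [MW] for an account and an adaptation. What we add to it is the use of ideals that depend on the edge and evolve during the construction.

We also recover the locally countable and square versions of the theorem (Corollaries \ref{rect} and \ref{square}). We do not treat the ambiguous classes and antichains of [L-Z], or their refinement for $\bormtwo$ in which only $A_0$ is assumed to be s-acyclic.

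\section{Generalities}

We use the following standard facts.\smallskip

\noindent - A Borel set is clopen in some finer Polish topology, and countably many finer Polish topologies generate a Polish topology, with the same Borel sets ([K], 13.1, 13.3 and 15.2). Thus Borel rectangles are potentially clopen, and countably many $\pot(\boraxi)$ sets are $\boraxi$ for a common pair of topologies.\smallskip

\noindent - A Borel map between Polish spaces is continuous on a dense $G_\delta$ set ([K], 8.38).\smallskip

\noindent - Two disjoint analytic sets can be separated by a Borel set ([K], 14.7).\smallskip

\noindent - $D_\eta(\boraone)\subseteq\bortwo$ for countable $\eta$ (the easy half of [K], 22.27).

\head{Admissible sequences}

\noindent\textbf{Notation.} Exchanging the indices $0$ and $1$ takes care of the dual classes. So from now on either $\Ga=D_\eta(\boraxi)$, or $\Ga=\bortwo$, in which case we put $\xi:=1$ and $\eta:=\omega_1$. The \textbf{color} $c(\theta)$ of an ordinal $\theta$ is $0$ if $\theta$ has the parity of $\eta$, and $1$ otherwise. Given $O=(O_\rho)_{\rho<\eta}$, we put $O_{<\theta}:=\bigcup_{\rho<\min(\theta,\eta)}O_\rho$.

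\begin{defi} Let $X,Y$ be Polish spaces and $A_0,A_1\subseteq X\times Y$. An increasing sequence $(O_\rho)_{\rho<\eta}$ of $\pot(\boraxi)$ sets, eventually constant if $\eta=\omega_1$, is \textbf{admissible} if
$$O_\rho\cap A_{c(\rho)}\subseteq O_{<\rho}\quad\mbox{for every }\rho<\eta.$$
It is \textbf{separating} if moreover $A_0\subseteq O_{<\eta}$.
\end{defi}

The termwise union of countably many admissible sequences is admissible.

\begin{lem}\label{sep} If $(A_0,A_1)$ has a separating sequence $O$, then some $\pot(\Ga)$ set separates $A_0$ from $A_1$.
\end{lem}

\pf If $z\in A_i\cap O_{<\eta}$, then the least $\rho$ with $z\in O_\rho$ has color $1-i$. So $D(O)$ contains $A_0$ and misses $A_1$. It is $\pot(\Ga)$; when $\eta=\omega_1$, we see this by cutting $O$ at a large enough even countable ordinal.\eop

\head{Acyclicity}

We call $R\subseteq X\times Y$ a \textbf{forest} if the bipartite graph on $X\oplus Y$ with edge set $R$ has no cycle. Recall that, in a graph without cycles, a walk of positive length has distinct endpoints unless it \textbf{backtracks}, i.e., has three consecutive terms $x,y,x$.

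\begin{lem}\label{forest} Let $X$ be a Polish space.\smallskip

(a) An antisymmetric s-acyclic relation $R$ on $X$ is a forest.\smallskip

(b) If a pair $(A_0,A_1)$ of relations on $X$ has no separating sequence, then there is an antisymmetric Borel relation $F$ such that $(A_0\cap F,A_1\cap F)$ has none either.
\end{lem}

\pf (a) A bipartite cycle gives points $z_0,\dots,z_m=z_0$, with $m\geq4$ and $z_{i-1}\neq z_{i+1}$, such that $(z_i,z_{i+1})$ is in $R$ for even $i$ and in $R^{-1}$ for odd $i$. No three consecutive terms are equal. Merge equal consecutive terms. The result is a closed walk of positive length in the graph associated with $R$, so it backtracks. The original sequence has no pattern $x,y,x$, so it has a pattern $x,y,y,x$ with $x\neq y$. The first and third steps of this pattern have indices of the same parity. Hence $(x,y)$ and $(y,x)$ are both in $R$, a contradiction.\medskip

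\noindent (b) Fix a Borel injection $\iota:X\to\mathbb R$, and put $F_0:=\{(x,y)\mid\iota(x)\leq\iota(y)\}$ and $F_1:=F_0^{-1}$. These antisymmetric relations cover $X^2$, and their complements are countable unions of Borel rectangles. Suppose that $O^j$ is separating for $(A_0\cap F_j,A_1\cap F_j)$, for both $j\in2$. Put
$$O_\rho:=(O^0_\rho\cup\neg F_0)\cap(O^1_\rho\cup\neg F_1).$$
As the sequences increase, $z\in O_{<\theta}$ exactly when $z\in O^j_{<\theta}$ for each $j$ with $z\in F_j$. It follows that $O$ is separating for $(A_0,A_1)$, a contradiction.\eop

\section{The classes $D_\eta(\boraxi)$ and $\bortwo$}

\head{Examples}

\noindent\textbf{Notation.} We first describe the stacks, and then a tree whose nodes carry them.

\pt If $\eta<\omega_1$, then the \textbf{labels} are the ordinals $\theta\leq\eta$, and $\theta'\prec\theta$ means that $\theta'<\theta$ and $c(\theta')\neq c(\theta)$. If $\eta=\omega_1$, then the labels are $\omega_1$ and $\omega_1+1$, and $\theta'\prec\theta$ means that $\theta'\neq\theta$.

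\pt A \textbf{position} is a sequence $(\theta_0,\dots,\theta_k)$ of labels with $\theta_0=\eta$ and $\theta_{i+1}\prec\theta_i$. Its \textbf{height} is $k$, its label is $\theta_k$, and its color is $c(\theta_k)$, which is the parity of $k$. A \textbf{move} from this position either appends a label $\theta\prec\theta_k$ or, provided that $\xi=2$ and $k\geq1$, deletes $\theta_k$. Every move changes the color. There is at least one move from $(\eta)$.

\pt We define sets $T_n\subseteq2^n\times2^n$, and a position $u(e)$ for each $e\in T_n$. We start with $T_0:=\{(\emptyset,\emptyset)\}$ and $u(\emptyset,\emptyset):=(\eta)$. At stage $n$ we select $e_n=(s_n,t_n)\in T_n$ and a move from $u(e_n)$ to some position $v_n$. We then put $e_n^*:=(s_n0,t_n1)$,
$$T_{n+1}:=\{(si,ti)\mid(s,t)\in T_n,\ i\in2\}\cup\{e_n^*\},\qquad u(si,ti):=u(s,t),\qquad u(e_n^*):=v_n.$$
We call $(s0,t0)$ and $(s1,t1)$ the \textbf{copies} of $(s,t)$.

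To make the selection, list all triples $(s,t,v)$, where $s,t\in2^{<\omega}$ and $v$ is a position, each infinitely often. Let $(s,t,v)$ be the $n$th triple. If $(s,t)\in T_m$ for some $m\leq n$ and there is a move from $u(s,t)$ to $v$, then take $e_n:=(s0^{n-m},t0^{n-m})$ and $v_n:=v$. Otherwise take $e_n:=(0^n,0^n)$ and a fixed move from $(\eta)$.

\pt The set $T:=\bigcup_nT_n$ is a tree on $2\times2$, with body $\lceil T\rceil$. For a node $e=(s,t)$, we put $[e]:=N_s\times N_t$, where $N_s:=\{\alpha\in2^\omega\mid s\subseteq\alpha\}$. The height $k(e)$, the label and the color $c(e)$ of $e$ are those of $u(e)$. Two properties are immediate.\smallskip

(P1) $T_n$ is the edge set of a connected bipartite graph on $2^n\oplus2^n$.\smallskip

(P2) If there is a move from $u(e)$ to $v$, then $e$ has an extension $e'\in T$ with position $v$ such that all nodes strictly between $e$ and $e'$ have position $u(e)$.

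\pt Our examples are the disjoint Borel sets
$$\bS_i:=\big\{z\in\lceil T\rceil\mid\liminf_nk(z|n)\mbox{ is finite and congruent to }i\mbox{ mod }2\big\}\qquad(i\in2).$$
A node is \textbf{initial} if its position is $(\eta)$. When $\Ga=\bortwo$, we count every node as initial.

\begin{lem}\label{hard} Let $r$ be an initial node, and $f:2^\omega\to X$, $g:2^\omega\to Y$ be continuous maps into Polish spaces. Then no $\pot(\Ga)$ set separates $(f\times g)[\bS_0\cap[r]]$ from $(f\times g)[\bS_1\cap[r]]$.
\end{lem}

\pf Suppose that one does. The maps $f,g$ are Borel for the finer topologies, hence continuous for them on a dense $G_\delta$ set $G$. So there is a $\Ga$ subset $Q$ of $G^2$ that contains $\bS_0\cap[r]\cap G^2$ and misses $\bS_1\cap[r]$. Note that, for each node $e=(s,t)$,
$$(s\gamma,t\gamma)\in G^2\cap\bS_{c(e)}\mbox{ for comeager many }\gamma\in2^\omega.\eqno(*)$$

If $\Ga=\bortwo$, then there is a move from every position. By (P2) and $(*)$, both $\bS_0$ and $\bS_1$ are dense in the nonempty Polish space $\lceil T\rceil\cap[r]\cap G^2$. So $Q$ and its complement are dense $G_\delta$ sets in this space, which is impossible.

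\pt Now let $\eta<\omega_1$, and write $Q=D(O)$ with $O_\rho\in\boraxi(G^2)$. As $Q$ separates, we have
$$O_\rho\cap\bS_{c(\rho)}\cap[r]\subseteq O_{<\rho}\quad\mbox{and}\quad\bS_0\cap[r]\cap G^2\subseteq O_{<\eta}.$$
For a node $e\supseteq r$, let $T^e$ be the set of nodes $e'\supseteq e$ such that all the positions from $e$ to $e'$ are equal to $u(e)$ (if $\xi=1$), or extend $u(e)$, possibly trivially (if $\xi=2$). Put
$$K_e:=\{z\in G^2\mid z|n\in T^e\mbox{ for all }n\geq|e|\}.$$
This is a closed subset of $G^2$, and by $(*)$ it meets $[e']$ for each $e'\in T^e$. Each node of $T^e$ has arbitrarily long extensions in $T^e$ with position $u(e)$; for $\xi=2$ we use (P2) to delete labels. Hence the generic point of $K_e$ has position $u(e)$ infinitely often, so that $\bS_{c(e)}$ is comeager in $K_e$.\medskip

\noindent\textbf{Claim.} \textit{If $\rho<\eta$ and $e\supseteq r$ has label $\theta\geq\rho$, then $O_\rho$ is meager in $K_e$.}\medskip

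We use induction on $\rho$. If $c(\theta)=c(\rho)$, then $O_\rho\cap K_e\subseteq O_{<\rho}\cup(K_e\setminus\bS_{c(e)})$, and the induction hypothesis applies.

Otherwise $\rho\prec\theta$. Suppose that the $F_\sigma$ set $O_\rho$ is not meager in $K_e$. Then it contains $K_e\cap[e']$ for some $e'\in T^e$. Extending $e'$, we can assume that $u(e')=u(e)$ and, if $\xi=1$, that the open set $O_\rho$ contains $G^2\cap[e']$. Let $e''\supseteq e'$ be given by (P2) for the move appending $\rho$. Then $K_{e''}\subseteq G^2\cap[e']$, and $K_{e''}\subseteq K_e$ if $\xi=2$. In both cases $K_{e''}\subseteq O_\rho$. As $e''$ has label $\rho$, this contradicts the first case.\hfill$\diamond$\medskip

By the claim, the generic point of $K_r$ is in $\bS_0\setminus O_{<\eta}$, a contradiction.\eop

\head{Ideals}

In this part, $X,Y$ are Polish spaces and $A_0,A_1$ are disjoint analytic subsets of $X\times Y$. We fix a Polish space $E=E_0\oplus E_1$ and a continuous map $\pi:E\to X\times Y$ with $\pi[E_i]=A_i$.\medskip

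\noindent\textbf{Notation.} An \textbf{ideal} is a $\sigma$-ideal on $E$, possibly improper, generated by Borel sets. A set $C\subseteq X\times Y$ is \textbf{$\cI$-null} if $\pi^{-1}(C)\in\cI$. We put
$$\cI\leq\cJ\ \Leftrightarrow\ \mbox{every $\cJ$-null Borel rectangle is $\cI$-null}.$$
Informally, $\cI$ lives on the closure of the set on which $\cJ$ lives. This relation is transitive, and $\cI\supseteq\cJ$ implies $\cI\leq\cJ$. Each label $\theta$ defines an ideal
$$\cN_\theta:=\{M\subseteq E\mid\pi[M\cap E_{c(\theta)}]\subseteq O_{<\theta}\mbox{ for some admissible }O\}.$$
Note that $E_{1-c(\theta)}\in\cN_\theta$, and that $E_0\in\cN_\eta$ exactly when there is a separating sequence.

\begin{lem}\label{push} Let $\theta'\prec\theta$.\smallskip

(a) Every $\cN_{\theta'}$-null $\pot(\boraxi)$ set $C$ is $\cN_\theta$-null.\smallskip

(b) For every ideal $\cI\supseteq\cN_\theta$ there is an ideal $\cJ\supseteq\cN_{\theta'}$ such that $\cI\leq\cJ$ and, if $\xi=2$, also $\cJ\leq\cI$.
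\end{lem}

\pf (a) Take an admissible $O$ with $C\cap A_{c(\theta')}\subseteq O_{<\theta'}$. If $\eta<\omega_1$, then put $\rho:=\theta'$. Otherwise take a countable $\rho$ with $c(\rho)=c(\theta')$ and $O_{<\rho}=O_{<\theta'}$. Add $C$ to all the terms of $O$ of index at least $\rho$. The new sequence $O'$ is admissible, and $C\subseteq O'_\rho\subseteq O'_{<\theta}$.\medskip

\noindent (b) If $\xi=1$, then $\cJ:=\cN_{\theta'}$ works by (a). If $\xi=2$, then let $\cJ$ be generated by $\cN_{\theta'}$ and the pre-images of the $\cI$-null Borel rectangles, so that $\cJ\leq\cI$. Let $R$ be a $\cJ$-null Borel rectangle. There is a countable union $U$ of $\cI$-null Borel rectangles such that $R\setminus U$ is $\cN_{\theta'}$-null. As $R\setminus U$ is potentially closed, it is $\cI$-null by (a). Hence $R$ is $\cI$-null.\eop

\noindent\textbf{Notation.} A \textbf{realization} of $T_n$ is a tuple $h$ of points $x^h_s\in X$, $y^h_t\in Y$ and $w^h_e\in E_{c(e)}$, for $s,t\in2^n$ and $e\in T_n$, such that $\pi(w^h_e)=(x^h_s,y^h_t)$ whenever $e=(s,t)$. The realizations form a Polish space $Z_n$.

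\pt A realization of $T_{n+1}$ amounts to a triple $(h_0,h_1,w)$, where $h_0,h_1\in Z_n$, $w\in E_{c(e_n^*)}$ and $\pi(w)=(x^{h_0}_{s_n},y^{h_1}_{t_n})$. For $H\subseteq Z_n$, let $H^+$ be the set of such triples with $h_0,h_1\in H$. It is Borel if $H$ is.

\pt Given ideals $(\cI^e)_{e\in T_n}$, we call $H\subseteq Z_n$ \textbf{large} if, for every choice of sets $M_e\in\cI^e$, there is $h\in H$ with $w^h_e\notin M_e$ for all $e$. The sets that are not large form a $\sigma$-ideal.

\begin{lem}\label{double} Let $H\subseteq Z_n$ be Borel and large for $(\cI^e)_{e\in T_n}$, and let $\cJ$ be an ideal with $\cI^{e_n}\leq\cJ$ and $E_{c(e_n)}\in\cJ$. Give the ideal $\cI^e$ to both copies of each $e\in T_n$, and the ideal $\cJ$ to $e_n^*$. Then $H^+$ is large.
\end{lem}

\pf It is enough to avoid Borel sets $M_e\in\cI^e$, each used for both copies of $e$, and a Borel set $M\in\cJ$ containing $E_{c(e_n)}$. The set $H':=\{h\in H\mid\forall e\ \ w_e^h\notin M_e\}$ is Borel and large. So the sets
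$$P:=\{x^h_{s_n}\mid h\in H'\},\qquad Q:=\{y^h_{t_n}\mid h\in H'\},\qquad S:=\pi[E\setminus M]$$
are analytic. A point of $(P\times Q)\cap S$ provides the required triple $(h_0,h_1,w)$.

Suppose that there is no such point. By the separation theorem, applied once in each coordinate, there is a Borel rectangle $R\supseteq P\times Q$ disjoint from $S$. Then $R$ is $\cJ$-null, hence $\cI^{e_n}$-null. But $w^h_{e_n}\in\pi^{-1}(R)$ for every $h\in H'$, which contradicts the largeness of $H'$.\eop

\head{The main result}

\begin{thm}\label{embed} Let $X,Y$ be Polish spaces, and $A_0,A_1$ be disjoint analytic subsets of $X\times Y$ whose union is a forest. If $(A_0,A_1)$ has no separating sequence, then $(2^\omega,2^\omega,\bS_0,\bS_1)\sqsubseteq(X,Y,A_0,A_1)$.
\end{thm}

\pf Fix complete metrics on $X$, $Y$ and $E$. For each $n$ we build\smallskip

- a Borel set $H_n\subseteq Z_n$,\smallskip

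- for each $e\in T_n$, an open set $W_e\subseteq E$ and a stack of ideals $(\cI^e_0,\dots,\cI^e_{k(e)})$.\smallskip

\noindent We write $\cI^e$ for the last ideal of the stack. For $s,t\in2^n$, we write $X_s$ and $Y_t$ for the closures of $\{x^h_s\mid h\in H_n\}$ and $\{y^h_t\mid h\in H_n\}$. The requirements are as follows, where $u(e)=(\theta_0,\dots,\theta_{k(e)})$.\medskip

(1) $H_n$ is large for $(\cI^e)_{e\in T_n}$, and $H_{n+1}\subseteq H_n^+$.\smallskip

(2) $X_s$, $Y_t$, $W_e$ have diameter at most $2^{-n}$, $E\setminus W_e\in\cI^e$, and $w^h_e\in W_e$ for all $h\in H_n$.\smallskip

(3) The sets $X_s$ ($s\in2^n$) are pairwise disjoint, and so are the sets $Y_t$ ($t\in2^n$).\smallskip

(4) $\cI^e_j\supseteq\cN_{\theta_j}$ for $j\leq k(e)$. If $\xi=2$, then $\cI^e_{j+1}\leq\cI^e_j$ for $j<k(e)$.\smallskip

(5) $\cI^e_j\subseteq\cI^{e'}_j$ if $e'$ is an immediate successor of $e$ in $T$ and $j\leq\min(k(e),k(e'))$.

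\pt We first derive the theorem from (1)--(5). By (1), the sets $X_s$ and $Y_t$ are nonempty and decrease along branches. By (2) and (3), the formulas $\{f(\alpha)\}=\bigcap_nX_{\alpha|n}$ and $\{g(\beta)\}=\bigcap_nY_{\beta|n}$ define continuous injections.

Let $z=(\alpha,\beta)\in\bS_i$ and $k:=\liminf_nk(z|n)$. Fix $n_0$ with $k(z|n)\geq k$ for all $n\geq n_0$, and let $L$ be the infinite set of $n\geq n_0$ with $k(z|n)=k$. If $n<m$ are in $L$, then $\cI^{z|n}\subseteq\cI^{z|m}$ by (5). So the ideal $\cI^{z|m}$, which is proper by (1), contains the complements of $W_{z|n}$ and $W_{z|m}$. Hence these two sets meet.

For $n\in L$, pick $h\in H_n$ and put $w_n:=w^h_{z|n}\in W_{z|n}\cap E_i$. By the above, $(w_n)_{n\in L}$ is a Cauchy sequence, with a limit $w\in E_i$. As $\pi(w_n)\in X_{\alpha|n}\times Y_{\beta|n}$, we get $(f(\alpha),g(\beta))=\pi(w)\in A_i$.

\pt We now carry out the construction. At each level we first define provisional stacks satisfying (4) and (5), and a large Borel set $H$. At level $0$, take the stack $(\cN_\eta)$ and $H:=Z_0$. This set is large since $E_0\notin\cN_\eta$.

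At level $n+1$, take $H:=H_n^+$, and give the stack of each $e\in T_n$ to its two copies. The stack of $e_n^*$ is obtained from that of $e_n$ by imitating the move from $u(e_n)$ to $u(e_n^*)$. If the move appends a label $\theta'$, then we append the ideal given by Lemma \ref{push}.(b) for $\cI^{e_n}$ and $\theta'$. If it deletes a label, then we delete the last ideal. Let $\cJ$ be the last ideal of the resulting stack. We have $\cI^{e_n}\leq\cJ$, by Lemma \ref{push} in the first case and by (4) in the second. Also $E_{c(e_n)}\in\cJ$, by (4) and since the move changes the color. So $H$ is large, by Lemma \ref{double}.\medskip

\noindent\textbf{Claim.} \textit{Each $h\in H$ is injective, i.e., the points $x^h_s$ are pairwise distinct, and so are the points $y^h_t$.}\medskip

This is trivial at level $0$. At level $n+1$, we check that two distinct edges of $T_{n+1}$ with a common vertex have distinct images in $X\times Y$. If neither is $e_n^*$, then they lie in the same copy of $T_n$, and (3) applies. Otherwise the second edge is $(s_n0,t0)$ or $(s1,t_n1)$, and (3) applies again unless it is a copy of $e_n$. In this last case the two edges have different colors, so one image is in $A_0$ and the other is in $A_1$.

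By (P1), two distinct vertices are joined by an injective path. We have just seen that $h$ sends this path to a walk in the forest $A_0\cup A_1$ that does not backtrack. So the images of the two vertices are distinct.\hfill$\diamond$

\pt It remains to shrink $H$; we now call the current level $n$. By the claim, $H$ is covered by countably many boxes $\prod_sU_s\times\prod_tV_t\times\prod_eW_e$, whose sides are open of diameter at most $2^{-n}$, and in which the $U_s$'s have pairwise disjoint closures, as do the $V_t$'s. One of these boxes meets $H$ in a large set, which we take as $H_n$. Finally, we replace each $\cI^e$ with the ideal generated by $\cI^e$ and $E\setminus W_e$. The set $H_n$ stays large, since its elements avoid the added sets. Conditions (4) and (5) survive, since only the last ideal of each new stack has grown. So (1)--(5) hold.\eop

\noindent\textbf{Proof of Theorem \ref{main}.} Lemma \ref{hard}, with $r=(\emptyset,\emptyset)$, shows that (a) and (b) exclude each other. If (a) fails, then there is no separating sequence, by Lemma \ref{sep}. By Lemma \ref{forest}, we can intersect $A_0$ and $A_1$ with a Borel set so that this remains true and their union is a forest. Theorem \ref{embed} then gives (b).\eop

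\head{Consequences}

A subset of $X\times Y$ is \textbf{locally countable} if all its horizontal and vertical sections are countable.

\begin{cor}\label{rect} Let $X,Y$ be Polish spaces, and $A_0,A_1$ be disjoint analytic subsets of $X\times Y$ whose union is a forest or is locally countable. Then exactly one of the following holds:\smallskip

(a) some $\pot(\Ga)$ set separates $A_0$ from $A_1$,\smallskip

(b) $(2^\omega,2^\omega,\bS_0,\bS_1)\sqsubseteq(X,Y,A_0,A_1)$.
\end{cor}

\pf By Lemmas \ref{sep} and \ref{hard}, we only need Theorem \ref{embed} in the locally countable case. Only the claim in its proof used acyclicity.

An analytic set with countable vertical sections is covered by countably many Borel graphs of partial functions ([K], 35.13 and 18.10). Using this in both directions, we cover $A_0\cup A_1$ with Borel graphs $B_p$, $p\in\omega$, of partial injections. We take for $E_i$ a sum of Polish spaces mapped onto the sets $A_i\cap B_p$, and choose each $W_e$ inside one summand.

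Suppose that $(h_0,h_1,w)\in H_n^+$ is not injective. By (3), $h_0$ and $h_1$ agree at some vertex. They send each edge into the same $B_p$, so they agree at one end of the edge exactly when they agree at the other. By (P1), they agree at all vertices. Thus $\pi(w)=\pi(w^{h_0}_{e_n})\in A_0\cap A_1$, a contradiction.\eop

For square maps, we put $\bS'_i:=\{(0\alpha,1\beta)\mid(\alpha,\beta)\in\bS_i\}$.

\begin{cor}\label{square} Let $A_0,A_1$ be disjoint analytic relations on a Polish space $X$, with s-acyclic or locally countable union, and not separable by a $\pot(\Ga)$ set. Then there is a continuous injection $\varphi:2^\omega\to X$ such that one of the following holds:\smallskip

(a) $(\varphi\times\varphi)[\bS'_i]\subseteq A_i$ for both $i\in2$,\smallskip

(b) $\Ga=D_\eta(\boraone)$, and $(\varphi\times\varphi)[\bS_i]\subseteq A_i$ for both $i\in2$.
\end{cor}

\pf Take $f,g$ from Theorem \ref{main} or Corollary \ref{rect}. If $f=g$ and $\Ga=D_\eta(\boraone)$, then (b) holds. Otherwise there is an initial node $(s,t)$ such that $P:=f[N_s]$ and $Q:=g[N_t]$ are disjoint. Indeed, if $f\neq g$, then we can take $s=t$. If $f=g$, then any initial node with $s\neq t$ works, and (P2) provides one (for $\xi=2$, append a label and delete it).

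By Lemma \ref{hard}, the sets $A_i\cap(P\times Q)$ are not separable by a $\pot(\Ga)$ set. Their union is locally countable or, by Lemma \ref{forest}.(a), a forest. Corollary \ref{rect} gives new maps $f',g'$. These take values in $P$ and $Q$ respectively, since $\bS_0$ contains the diagonal. We put $\varphi(0\alpha):=f'(\alpha)$ and $\varphi(1\beta):=g'(\beta)$.\eop

\noindent\textbf{Remark.} If we omit condition (3) and the claim, then the proof of Theorem \ref{embed} needs no assumption on $A_0\cup A_1$ and produces continuous maps. So it also gives a classical proof of the non-injective dichotomy of [L3] for the classes considered here.\bigskip

\noindent\textbf{Question.} Can stacks of ideals give a classical proof of that dichotomy for the classes $\boraxi$ with $\xi\geq3$?

\section{References}

\noindent [K]\ \ A. S. Kechris, \textit{Classical descriptive set theory}, Springer-Verlag, 1995

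\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, \textit{Adv. Math.} 141 (1999), 1--44

\noindent [L1]\ \ D. Lecomte, Uniformisations partielles et crit\`eres \`a la Hurewicz dans le plan, \textit{Trans. Amer. Math. Soc.} 347, 11 (1995), 4433--4460

\noindent [L2]\ \ D. Lecomte, How can we recognize potentially ${\bf\Pi}^0_\xi$ subsets of the plane?, \textit{J. Math. Log.} 9, 1 (2009), 39--62

\noindent [L3]\ \ D. Lecomte, Potential Wadge classes, \textit{Mem. Amer. Math. Soc.} 221, 1038 (2013)

\noindent [L-Z]\ \ D. Lecomte and R. Zamora, Injective tests of low complexity in the plane, arXiv:1507.05015 (2015)

\noindent [Lo]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit, \textit{Ast\'erisque} 78 (1980)

\noindent [MW]\ \ T. Matos-Wiederhold, A concise proof of the $L_0$ dichotomy, arXiv:2604.02589 (2026)

\noindent [Mi]\ \ B. D. Miller, The graph-theoretic approach to descriptive set theory, \textit{Bull. Symbolic Logic} 18, 4 (2012), 554--575

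\end{document}
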